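\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Rew}{\mathsf{Rew}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\SV}{\mathit{SV}}
\newcommand{\CE}{\mathit{CE}}
\newcommand{\Alg}{\mathit{Alg}}

\title[Consistency and Completeness of Rewriting]{Short Proofs of Consistency and
Completeness of Rewriting in the Calculus of Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proof assistant which lets its users add rewrite rules must protect itself
against proofs of falsity. Walukiewicz-Chrz\k{a}szcz and Chrz\k{a}szcz showed
that, given the usual metatheory, it suffices to have every function completely
defined, and they gave a sound and terminating test of completeness.

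We give shorter proofs of these results. Consistency and canonicity follow
together from one minimal counterexample. The test terminates because every
splitting fills one of finitely many positions, and it is sound by an invariant
on a single tuple of arguments. We also make explicit a condition on left-hand
sides which the published soundness proof uses tacitly, and show that it cannot
simply be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Computation is the cheapest form of equational reasoning in a proof assistant,
since it leaves no trace in proof terms. User-defined rewrite rules allow more
equations to be handled this way, but they endanger the logic. Termination and
confluence are not enough to protect it: a symbol with no rules at all preserves
both, and is nothing else than an axiom.

For the calculus of constructions, consistency is traditionally obtained by
inspecting normal proofs~\cite{Bar}, and the method carries over to inductive
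types~\cite{Wer}. Blanqui~\cite{Bla} adapted it to rewriting, assuming that
defined symbols reduce on normal arguments in an environment with one type
variable. Walukiewicz-Chrz\k{a}szcz and Chrz\k{a}szcz~\cite{WC} turned this into
a criterion which can be checked one definition at a time. Their main theorem says
that an environment made of inductive definitions and \emph{complete} definitions
by rewriting is consistent. They accompany it with an algorithm for checking
completeness, derived from coverage checking for dependent pattern
matching~\cite{Coq,McB,SP}.

In this paper we prove the consistency theorem, and the termination and soundness
of the algorithm, from the basic metatheory alone. The consistency proof remains
an inspection of normal forms. It needs no preliminary canonicity lemma and no
auxiliary inductive type, but the published argument is already short and the
saving there is modest. The substantial saving is in the algorithm, which takes up
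most of the technical work of~\cite{WC}. Eight lemmas are replaced by three short
proofs. The distance between a goal and a rule, the measure built from it and the
analysis of both under substitution disappear altogether.

\section{Pure Type Systems with Definitions by Rewriting}\label{sec:pts}

We work in the calculus of~\cite[Section~3]{WC}. Its terms are those of a pure
type system:
\[
 t ::= v \mid s \mid t\,t \mid \lambda v{:}t.\,t \mid (v{:}t)\,t ,
\]
where $v$ is a name and $s$ is a sort. An environment is a sequence of items of
three kinds.
\begin{itemize}
\item A \emph{variable declaration} $v:t$.
\item An \emph{inductive definition}. It declares finitely many inductive types
$I:(\vec z{:}\vec Z)\,s$ and finitely many constructors
$c:(\vec z{:}\vec Z)\,I\vec w$ of these types.
\item A \emph{definition by rewriting} $\Rew(\Gamma,R)$. It declares function
symbols $\Gamma$ and a finite set $R$ of rules $f(\vec l\,)\to r$ with
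$f\in\Gamma$.
\end{itemize}
Inductive types, constructors and function symbols are \emph{constants}, and we do
not call them variables. The \emph{arity} of a constant $h$ is the number of
leading products in its declared type, and $h(\vec a)$ denotes its application to
exactly that many arguments. Any term $I\vec u$ is also called an inductive type.

Reduction consists of $\beta$ and the rules of the environment. Matching is
syntactic, up to renaming of bound variables, and every instance of a left-hand
side is a redex.\footnote{The rewrite step in~\cite[Figure~1]{WC} carries a typing
premise, but the proofs there identify instances of left-hand sides with redexes.
We do the same. Section~\ref{sec:cons} needs this for well-typed instances only.}
Conversion $\approx$ is the congruence generated by reduction on well-typed terms.
Typing is given by the usual rules of pure type systems with this conversion, each
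name having its declared type. We write $\delta:\Delta\to F$ if
$F\vdash y\delta:A\delta$ for every $y:A$ in $\Delta$. Weakening and substitution
are used without comment.

\subsection*{Assumptions}
All environments are well formed. This includes side conditions on definitions,
about which we assume only, as in~\cite{WC}, that they guarantee the following for
well-typed terms:
\begin{center}
\begin{tabular}{ll}
\textbf{P1} subject reduction, & \textbf{P2} uniqueness of types up to $\approx$,\\
\textbf{P3} strong normalization, & \textbf{P4} confluence.
\end{tabular}
\end{center}
The normal form of $t$ is written $t\nf$. We record three routine facts, which are
also used, implicitly, in~\cite{WC}.
\begin{enumerate}
\item[\textbf{F1}] Call \emph{rigid} the sorts, the products, and the terms
$h\,\vec a$ where $h$ is a variable, an inductive type or a constructor. Rigid
terms with different heads are not convertible. Convertible products have
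convertible components.
\item[\textbf{F2}] Every type of a sort or a product is convertible to a sort.
Every type of an abstraction is convertible to a product. If $u\,v$ is well typed,
then $u$ has a product type.
\item[\textbf{F3}] Let $h$ be declared with type
$(x_1{:}A_1)\dots(x_n{:}A_n)\,B$, and let $F\vdash h\,a_1\dots a_m:T$ with
$m\le n$. Then $F\vdash a_i:A_i[\vec a/\vec x]$ for $i\le m$, and
$T\approx\bigl((x_{m+1}{:}A_{m+1})\dots(x_n{:}A_n)\,B\bigr)[\vec a/\vec x]$.
\end{enumerate}
Indeed, by P1 and P4 convertible terms have a common reduct, and a rigid term
reduces only in its components. This gives F1. For F2, look at the last typing
rule other than conversion. The same inspection gives F3 by induction on $m$,
using the last sentence of F1.

\section{Consistency from Completeness}\label{sec:cons}

Completeness is meant to ensure that a function symbol cannot block a computation
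when its arguments are built from constructors. The definitions below are those
of~\cite[Section~4]{WC}.

\begin{defi}[Canonical term]
A term $e$ of type $T$ is \emph{canonical} if either $T$ is not convertible to an
inductive type, or $e=c(\vec a)$ for a constructor $c$ and arguments $\vec a$
which are canonical at the types given by F3. A well-typed substitution is
canonical if its values are.
\end{defi}

By P2 this does not depend on the choice of $T$.

\begin{defi}[Complete definition]
A term is \emph{immediately covered} by $R$ if it is an instance of a left-hand
side of $R$. A definition $\Rew(\Gamma,R)$ is \emph{complete} in $E$ if
$f(\vec x\delta\nf)$ is immediately covered by $R$ for every symbol
$f:(\vec x{:}\vec A)\,B$ of $\Gamma$ (with $B$ not a product), every environment
$F=E;\Rew(\Gamma,R);E'$ and every canonical $\delta:(\vec x{:}\vec A)\to F$.
\end{defi}

Note that $E'$ is arbitrary. In particular it may declare variables.

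\begin{defi}[Closed environment]
An environment is \emph{closed} if it declares no variables and each of its
definitions by rewriting is complete in the part that precedes it. It is
\emph{consistent} if no term has type $(x{:}\star)\,x$ in it, where $\star$ is the
sort of propositions.
\end{defi}

The following statement comprises Theorem~4.7 and Lemma~4.6 of~\cite{WC}.

\begin{thm}\label{thm:cons}
A closed environment $E$ is consistent, and all its well-typed normal terms are
canonical.
\end{thm}

\begin{proof}
Let $F$ be $E$ or $E;X{:}\star$, with $X$ fresh. Call a judgment $F\vdash e:T$
\emph{bad} if $e$ is normal and either $T\approx X$ or $e$ is not canonical. We
show that no judgment is bad. For $F=E$ this is the second claim. The first one
follows too, since $E\vdash p:(x{:}\star)\,x$ would give the bad judgment
$E;X{:}\star\vdash(p\,X)\nf:X$.

Take a bad judgment with $e$ of least size, and write $e=h\,a_1\dots a_m$ where
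$h$ is not an application. The type $T$ is convertible to $X$ or to an inductive
type, hence to no sort and no product. Every shorter prefix $h\,a_1\dots a_k$ of
$e$ has a product type. So
\begin{equation}\tag{$*$}
\text{each prefix of $e$, including $e$, has a type not convertible to a sort.}
\end{equation}
Thus $h$ is not a sort, a product or $X$. Nor is it an abstraction, for normality
would force $m=0$, and $T$ would be convertible to a product. Therefore $h$ is a
constant. By F3 its arity $n$ is at most $m$, and $a_1,\dots,a_n$ form a
well-typed substitution for its parameters. They are normal and smaller than $e$,
so they are canonical.

Consider the prefix $e'=h(a_1,\dots,a_n)$. If $h$ is an inductive type, then $e'$
violates $(*)$. If $h$ is a constructor, then every type of $e'$ is convertible to
an inductive type, hence not to a product or to $X$. So $e=e'$, this term is
canonical, and the judgment is not bad. If $h$ is a function symbol, then $e'$ is
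a redex by completeness, although $e$ is normal.
\end{proof}

The proof uses P3 only to normalize $p\,X$, and does not use P2. Unlike the proof
in~\cite{WC}, it does not ask the side conditions to admit an empty inductive
type.

\section{Checking Completeness}

The algorithm of~\cite{WC} starts from $f(\vec x)$ and replaces variables by
constructor patterns until every case matches a rule. Throughout this section we
fix an environment $E$, a definition $\Rew(\Gamma,R)$ well formed in $E$, and a
symbol $f:(\vec x{:}\vec A)\,B$ of $\Gamma$, with $B$ not a product.

A \emph{goal} $\Delta\vdash f(\vec e)$ consists of variable declarations $\Delta$
and a term $f(\vec e)$ well typed in $E;\Gamma;\Delta$. The \emph{initial goal} is
$\vec x{:}\vec A\vdash f(\vec x)$. A goal is immediately covered if its term is.

\begin{defi}[Correct unification]
A \emph{solution} of a set of equations over variables $\Delta$ is a substitution
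$\rho:\Delta\to F$ which makes the two sides of each equation convertible. Here
$F$ extends $E;\Gamma$ or, as in the proof of \cite[Lemma~5.5]{WC},
$E;\Rew(\Gamma,R)$. A \emph{correct unification algorithm} gives one of three
answers:
\begin{itemize}
\item ``?'', which carries no information;
\item $\bot$, in which case there is no solution;
\item a solution $\sigma:\Delta\to E;\Gamma;\Delta'$, where the variables of
$\Delta'$ are among those of $\Delta$ and are fixed by $\sigma$. In this case, for
each solution $\rho:\Delta\to F$ there is $\rho':\Delta'\to F$ with
$y\sigma\rho'\approx y\rho$ for all $y\in\Delta$.
\end{itemize}
\end{defi}

We fix such an algorithm $\Alg$.

\begin{defi}[Splitting]
A \emph{splitting variable} of a goal $\Delta\vdash f(\vec e)$ is a variable
$x\in\Delta$ whose type has a normal form $I\vec u$. To split along $x$, run
$\Alg$, for each constructor $c:(\vec z{:}\vec Z)\,I\vec w$ of $I$, on the problem
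\[
 U_c=\{\,x\doteq c(\vec z),\ \ I\vec u\doteq I\vec w\,\}
 \quad\text{over }\Delta;\vec z{:}\vec Z .
\]
The splitting \emph{fails} if some answer is ``?''. Otherwise it \emph{succeeds},
and yields a goal $\Delta'\vdash f(\vec e\sigma)$ for each answer $\sigma$ other
than $\bot$.
\end{defi}

\subsection{Preservation of Reducibility}

A term may cease to match a rule when its arguments are normalized. The following
condition from~\cite[Definition~5.6]{WC} is designed to prevent this.

\begin{defi}
Let $l$ be a left-hand side of $R$, and let $p$ be a position in an argument of
$l$ such that $l|_p$ is not a rule variable. Suppose that $l|_p$ and the left-hand
side of a rule of $R$ or $E$, renamed apart, have a most general syntactic unifier
$\theta$. Rewriting $l\theta$ at $p$ with that rule gives a term $g(\vec u)$,
which we call a \emph{critical reduct}. The definition $\Rew(\Gamma,R)$
\emph{preserves reducibility} if $g(\vec u\nf)$ is immediately covered by $R$ for
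every critical reduct $g(\vec u)$.
\end{defi}

The condition is silent about overlaps with $\beta$, so these have to be excluded:
\begin{enumerate}
\item[\textbf{B}] No left-hand side of $R$ has a subterm $u\,v$ where $u$ is an
abstraction or a rule variable.
\end{enumerate}
The proof of~\cite[Lemma~5.7]{WC} assumes this tacitly, as it considers overlaps
with rewrite rules only. All examples of~\cite{WC} satisfy~B, and
Section~\ref{sec:beta} shows that soundness fails if B is omitted. It plays no
part in Theorems~\ref{thm:cons} and~\ref{thm:term}.

\begin{lem}\label{lem:red}
Let $\Rew(\Gamma,R)$ satisfy \textup{B} and preserve reducibility. If $f(\vec a)$
is well typed in $E;\Rew(\Gamma,R);E'$ and immediately covered by $R$, then
$f(\vec a\nf)$ is immediately covered by $R$.
\end{lem}

\begin{proof}
By P3 we can reduce $\vec a$ to a tuple $\vec b$ such that $f(\vec b)$ is
immediately covered, say $f(\vec b)=l\gamma$, but no proper reduct of $\vec b$ has
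this property. By P4 it suffices to show that $\vec b$ is normal.

The values of $\gamma$ on the variables of $l$ are normal, since reducing one of
them at all its occurrences would give another instance of $l$. So a redex in
$\vec b$ would sit at a position $p$ of $l$ where $l|_p$ is not a rule variable.
By B it is not a $\beta$-redex, and its head symbol occurs in $l$, so its rule
belongs to $R$ or $E$. Contracting it therefore gives an instance $f(\vec u)\tau$
of a critical reduct. The arguments reduce further to give $f(\vec u\nf)\tau$,
which is immediately covered. This contradicts the choice of $\vec b$.
\end{proof}

\subsection{Coverage Checking Algorithm}

We view terms as trees with binary application, so positions are words over
$\{1,2\}$. The algorithm is parametrized by a choice of a set $\SV(\phi)$ of
splitting variables for each goal $\phi$. We require only this:
\begin{enumerate}
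\item[\textbf{Q}] There is a finite set $Q$ of positions such that, for every goal
$\phi$, each variable of $\SV(\phi)$ occurs in the term of $\phi$ at a position in
$Q$.
\end{enumerate}
In~\cite[Definitions~5.9 and~5.10]{WC}, $\SV(\phi)$ is the set of \emph{safe}
variables. They are selected among the variables reached by traversing the goal
and a left-hand side in parallel, descending only where both terms have the same
form. Such a variable stands at a position of that left-hand side. Hence Q holds,
with $Q$ the set of all positions of left-hand sides of $R$.

\begin{defi}[Coverage checking]
Start with $W=\{(\phi_0,\SV(\phi_0))\}$, where $\phi_0$ is the initial goal, and
$\CE=\emptyset$. While $W$ is not empty, remove any pair $(\phi,S)$ from it and
proceed as follows.
\begin{enumerate}
\item[(a)] If $\phi$ is immediately covered, do nothing more.
\item[(b)] Otherwise, if $S=\emptyset$, add $\phi$ to $\CE$.
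\item[(c)] Otherwise split $\phi$ along some $x\in S$. On success, add
$(\psi,\SV(\psi))$ to $W$ for each resulting goal $\psi$. On failure, add
$(\phi,S\setminus\{x\})$.
\end{enumerate}
The symbol $f$ is \emph{accepted} if the run ends with $\CE=\emptyset$.
\end{defi}

With safe variables this is the algorithm of~\cite[Definition~5.17]{WC}, and the
next two theorems are Lemmas~5.18 and~5.19 there.

\begin{thm}\label{thm:term}
Every run of the algorithm terminates.
\end{thm}

\begin{proof}
Call a position \emph{filled} in a goal $\Delta\vdash t$ if $t$ has a node there
and this node is not a variable of $\Delta$. Substitution keeps filled positions
filled. A successful splitting along $x$ also fills the positions of $x$, because
$x\sigma\approx c(\vec z\sigma)$ is not a variable, by F1. One of these positions
is in $Q$.

Order the pairs $(\phi,S)$ first by the number of positions of $Q$ not filled in
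$\phi$, and then by the size of $S$. Each iteration replaces one pair by finitely
many smaller ones. So $W$ decreases in the multiset extension of a well-founded
order, which is well founded~\cite{DM}.
\end{proof}

\begin{thm}\label{thm:sound}
Let $\Rew(\Gamma,R)$ satisfy \textup{B} and preserve reducibility. If every symbol
of $\Gamma$ is accepted, then $\Rew(\Gamma,R)$ is complete in $E$.
\end{thm}

\begin{proof}
Fix an accepting run for $f$, an environment $F=E;\Rew(\Gamma,R);E'$ and a
canonical $\delta:(\vec x{:}\vec A)\to F$. Put $\vec a=\vec x\delta$. Say that a
goal $\Delta\vdash f(\vec e)$ \emph{represents} $\vec a$ if there is
$\rho:\Delta\to F$ such that $\vec e\rho\approx\vec a$ and each value of $\rho$ is
convertible to a canonical term. The initial goal does. Consider the last
iteration which removes from $W$ a goal representing $\vec a$, and let
$\Delta\vdash f(\vec e)$ be this goal, with its substitution $\rho$.

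This iteration is not of type (b), since the run accepts. It is not a failed
splitting, which would put the goal back. Suppose it is a successful splitting
along $x$, of type $I\vec u$. The term $x\rho$ is convertible to a canonical term,
which by P1, P2 and P4 also has type $I\vec u\rho$. By F1 and F3 that term is
$c(\vec s)$ for a constructor $c:(\vec z{:}\vec Z)\,I\vec w$ of $I$, where
$[\vec s/\vec z]$ is well typed and canonical and
$I\vec w[\vec s/\vec z]\approx I\vec u\rho$. Thus $\rho^+=\rho\cup[\vec s/\vec z]$
solves $U_c$. So $\Alg(U_c)$ is a substitution $\sigma$, with some range
$\Delta'$, and there is $\rho':\Delta'\to F$ with $\sigma\rho'\approx\rho^+$. Now
\[
 \vec e\sigma\rho'\approx\vec e\rho\approx\vec a
 \qquad\text{and}\qquad
 y\rho'=y\sigma\rho'\approx y\rho^+\quad\text{for }y\in\Delta'.
\]
Hence the new goal $\Delta'\vdash f(\vec e\sigma)$ represents $\vec a$. It is
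removed at a later iteration, a contradiction.

The iteration is therefore of type (a). Then $f(\vec e\rho)$ is immediately
covered and well typed in $F$. By Lemma~\ref{lem:red}, the term
$f(\vec e\rho\nf)=f(\vec x\delta\nf)$ is immediately covered too.
\end{proof}

Together with Theorem~\ref{thm:cons} this gives the criterion which a proof
assistant would apply.

\begin{cor}
An environment without variable declarations is consistent if each of its
definitions by rewriting satisfies \textup{B}, preserves reducibility and has all
its symbols accepted. \qed
\end{cor}

\section{Examples}

\subsection{A $\beta$-redex in a left-hand side}\label{sec:beta}
Extend the calculus of constructions with Booleans and the following definitions.
\begin{verbatim}
  Inductive J : bool -> Set := C : J ((fun x => x) true).

  Symbol f : forall b:bool, J b -> bool
  Rules
    f ((fun x => x) true) C  -->  f true C
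\end{verbatim}
The rule is itself a $\beta$-step, so reduction is unchanged and P1--P4 are
inherited from the pure calculus. There are no critical reducts, so reducibility
is preserved. In the initial goal \texttt{f b j} the variable \texttt{j} is safe.
Splitting along it, with the evident most general unifier, yields exactly the
left-hand side, and \texttt{f} is accepted. Yet \texttt{f true C} has normal
canonical arguments and matches no rule. Thus Theorem~\ref{thm:sound} is false
without~B.

\subsection{A definition without rules}
Condition Q allows more splitting than safe variables do. Consider the eliminator
of an empty type.
\begin{verbatim}
  Inductive Empty : Set := .
  Symbol abort : forall A:Set, Empty -> A
\end{verbatim}
There are no left-hand sides, hence no safe variables, and with that choice of
$\SV$ the symbol is not accepted. If instead $Q$ contains the position of the last
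argument and we allow splitting there, one splitting succeeds and leaves no goals.
Theorems~\ref{thm:term} and~\ref{thm:sound} apply to this variant as they stand.

\section{Conclusions and Related Work}

We have reproved the consistency theorem of~\cite{WC} in its full generality,
together with termination and soundness of the accompanying algorithm. For
soundness we stated the condition B which the original argument leaves implicit.
We did not treat the second phase of the algorithm, on untyped goals, which is
sketched informally at the end of~\cite[Section~5]{WC}.

The closest work is~\cite{WC} itself, and we know of no simpler later proof of its
results. The calculus, completeness, preservation of reducibility and the
algorithm all come from there. The case analysis in Theorem~\ref{thm:cons} is the
classical one, also found in their canonicity lemma. Testing a proof of falsity on
a type variable, rather than on a new inductive type, follows
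Barendregt~\cite{Bar} and Blanqui~\cite{Bla}. Lemma~\ref{lem:red} is the critical
pair argument of~\cite[Lemma~5.7]{WC}, organized around a minimal reduct. The
unification step in Theorem~\ref{thm:sound} is that of~\cite[Lemma~5.5]{WC}. Since
our invariant is stated up to conversion, we need not rebuild a normalized
canonical instance at each splitting, and we normalize only once, at the end.

The termination proof is the furthest from the original. The algorithm
of~\cite{WC}, which is modelled on that of Sch\"urmann and Pfenning~\cite{SP}, is
analyzed there by summing, over all rules, the sizes of the parts of the left-hand
side which the goal has yet to match. One must then determine how the result of
matching changes under substitution (\cite[Lemmas~5.13, 5.14 and~5.16]{WC}).
Counting filled positions avoids this, because the count refers to the goal alone.
The idea that the left-hand sides bound the depth of case analysis is familiar
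from first-order tests of sufficient completeness~\cite{Thi,Kou,KNZ}. What we add
is the observation that it is all that termination requires in the dependent
setting: unification modulo conversion may instantiate other variables in any way,
but it can never empty a filled position.

\end{document}
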